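\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{itemsep=0mm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\M}{\mathbb M}
\newcommand{\GM}{\mathrm{GM}^*(\omega_2)}
\newcommand{\PFA}{\mathrm{PFA}}

\title{Specialising Trees With Pure Side Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mohammadpour proved from $\PFA$ that any tree of height $\omega_2$ with no
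cofinal branch is specialised by a forcing which has finite conditions, is
proper, preserves $\aleph_2$ and has the $\omega_1$-approximation property. We
give a short proof, by showing that the side conditions of his forcing already
specialise the tree, with no working part attached.

\medskip\noindent\textbf{MSC.} 03E05, 03E35, 03E57
\end{abstract}

\section{Introduction}

Baumgartner, Malitz and Reinhardt \cite{BMR} showed that a tree of height
$\omega_1$ with no cofinal branch can be specialised by a c.c.c.\ forcing, whose
conditions are finite pieces of the desired function. One cardinal higher, the
situation depends on the ground model. Laver and Shelah \cite{LS} used countable
conditions to obtain, from a weakly compact cardinal, a model of $\mathrm{CH}$ in
which all $\omega_2$-Aronszajn trees are special. On the other hand,
$\square_{\omega_1}$ yields an $\omega_2$-Aronszajn tree which no
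cardinal-preserving forcing can specialise (Baumgartner, and independently Shelah
and Stanley; see \cite{SS}). L\"ucke \cite{Lu} asked whether $\PFA$ rules out all
such obstructions, for arbitrary trees of height $\omega_2$ with no cofinal
branch.

Neeman \cite{Ne17} added partial weak specialising functions to trees of height
$\omega_2$ by combining finite functions with his side conditions of two types
\cite{Ne14}. Mohammadpour \cite{Mo1} took the uncountable side conditions to be
guessing models, and obtained the following theorem; see \cite{Mo2} for its
extension to taller trees.

\begin{theorem*}[Mohammadpour]
Assume $\PFA$, or only its consequence $\GM$. If $T$ is a tree of height
$\omega_2$ with no cofinal branch, then $T$ is specialised by a forcing with
finite conditions which is proper, preserves $\aleph_2$ and has the
$\omega_1$-approximation property.
\end{theorem*}

A condition in \cite{Mo1} consists of a chain of models and a finite specialising
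function, subject to rules connecting the two. Most of the proof there goes into
amalgamating the functions. This requires an analysis of how nodes overlap
models, notions of support and reflection for each type of model, and a thinning
argument with cofinal subsets of $\mathcal P_{\omega_1}(T)$, which is used again
for the approximation property.

We show that the function can be omitted from the conditions, and with it all of
these steps. The forcing with pure side conditions covers $T$ by an increasing
chain of guessing models. Our main observation, Lemma~\ref{trace}, is that each
branch of $T$ has only countably many different intersections with the models of
this chain. Counting the intersections assigns a countable ordinal to every node,
and this ordinal separates comparable nodes unless they first appear in the same
model. As each model has size $\aleph_1$, the remaining pairs are trivial to
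separate. The preservation arguments never mention the tree. As a by-product, the
forcing is strongly proper, and one poset works simultaneously for all such trees
in a given $H_\theta$.\footnote{As in \cite{Mo1}, the width of $T$ is arbitrary,
and cardinals above $\aleph_2$ may be collapsed.}

Several ingredients are not new. The poset and its amalgamation lemma are due to
Neeman \cite{Ne14}, and the version with non-transitive models is presented by
Veli\v ckovi\'c and Venturi \cite{VV}. We include a short inductive proof of that
lemma. The use of guessing models as side conditions for this problem comes from
\cite{Mo1}, and Lemma~\ref{branch} is a form of an observation in
\cite[Section~4.1]{Mo1}. The passage from strong properness to approximation is
Mitchell's \cite{Mi06}. Apart from standard facts about forcing and elementary
submodels, the only result we quote without proof is that $\PFA$ implies $\GM$.

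Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:side} defines the
forcing and proves its preservation properties. The specialising function is
constructed in Section~\ref{sec:function}, and the theorem is deduced in
Section~\ref{sec:conclusion}.

\section{Preliminaries}\label{sec:prelim}

We work in $\mathrm{ZFC}$. Stronger conditions are smaller in the forcing order.

\subsection{Trees}

A \emph{branch} of a tree $T$ is a downward-closed chain, not necessarily maximal.
It is \emph{cofinal} if its order type equals the height of $T$. For $t\in T$, we
write $\bar b_t$ for the branch $\{s\in T:s\leq_T t\}$. A tree of height
$\omega_2$ is \emph{special} if there is a map $f$ from $T$ into a set of size
$\aleph_1$ such that $f(s)\neq f(t)$ whenever $s<_T t$.

\subsection{Strong Properness and the Approximation Property}

The next two notions are due to Mitchell \cite{Mi05} and Hamkins \cite{Ha},
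respectively.

\begin{definition}
Let $\mathbb P$ be a forcing.
\begin{enumerate}
\item A condition $p$ is \emph{strongly $(X,\mathbb P)$-generic} if for each
$p'\leq p$ there is $q\in\mathbb P\cap X$ all of whose extensions in $X$ are
compatible with $p'$. The forcing is \emph{strongly proper} for $X$ if each
condition in $X$ has such an extension $p$.
\item $\mathbb P$ has the \emph{$\omega_1$-approximation property} if the following
holds in every extension by $\mathbb P$: whenever $A\subseteq Z\in V$, and
$A\cap a\in V$ for all $a\in V$ which are countable in $V$, we have $A\in V$.
\end{enumerate}
\end{definition}

If $\mathbb P\in X\prec H_\chi$, then a strongly $(X,\mathbb P)$-generic condition
is $(X,\mathbb P)$-generic, since the condition $q$ above can be extended inside
$X$ into any dense set belonging to $X$.

\subsection{Guessing Models}

\begin{definition}
Let $\theta>\omega_2$ be regular, and let $N\prec H_\theta$.
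\begin{enumerate}
\item $N$ is \emph{internally club} if it is the union of a continuous $\in$-chain
$\langle N_\alpha:\alpha<\omega_1\rangle$ of countable elementary submodels of
$H_\theta$.
\item $N$ is \emph{$\omega_1$-guessing} if whenever $c\subseteq N$ is included in an
element of $N$, and $c\cap a\in N$ for every countable $a\in N$, there is $d\in N$
with $d\cap N=c$.
\end{enumerate}
The principle $\GM$ says that, for all large enough regular $\theta$, the models
with both properties form a stationary subset of $\mathcal P_{\omega_2}(H_\theta)$.
\end{definition}

\begin{proposition}[Viale--Wei\ss\ \cite{VW}; see {\cite[Theorem 4.4]{Vi}}]\label{pfa}
$\GM$ follows from $\PFA$.
\end{proposition}

\begin{convention}\label{conv}
Until the end of Section~\ref{sec:function}, $\theta>\omega_2$ is a regular cardinal
for which the above set is stationary. A \emph{small model} is a countable
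elementary submodel of $H_\theta$, and a \emph{large model} is an internally club
$\omega_1$-guessing one. A \emph{model} is either of these.
\end{convention}

A large model has size $\aleph_1$. It includes $\omega_1$, because the ordinals
$N_\alpha\cap\omega_1$ are strictly increasing. Thus a large model includes each of
its elements of size at most $\aleph_1$, and any model includes each of its
countable elements. Also, every model contains its finite subsets, and the
intersection of any two of its elements. We use these facts without comment.

\begin{fact}\label{meet}
If $N$ is large, $M$ is small and $N\in M$, then $N\cap M$ is a small model and
belongs to $N$.
\end{fact}
\begin{proof}
By elementarity, $M$ contains a continuous increasing sequence
$\langle N_\alpha:\alpha<\omega_1\rangle$ of countable elements of $N$ with union
$N$. For $\delta=M\cap\omega_1$ we get
$N\cap M=\bigcup_{\alpha<\delta}N_\alpha=N_\delta\in N$. An existential statement
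true in $H_\theta$ with parameters in $N\cap M$ has a witness in $N$, and so, as
$N\in M$, one in $N\cap M$. Hence $N\cap M\prec H_\theta$.
\end{proof}

\section{Pure Side Conditions}\label{sec:side}

The following is the poset of \cite{Ne14,VV}, with closure under intersections
demanded only in the instances that we use.

\begin{definition}
A condition in $\M$ is a finite set $p$ of models such that:
\begin{enumerate}[label=(C\arabic*)]
\item $p$ can be listed as $X_0\in X_1\in\dots\in X_{n-1}$;
\item if $M\in p$ is small and $N$ is the last large model before $M$ in this list,
then $N\cap M\in p$.
\end{enumerate}
The order is reverse inclusion.
\end{definition}

The list in (C1) is unique, since ranks increase along it. The words ``before'',
``after'' and ``last'' refer to this list.

\begin{fact}\label{basic}
Let $p\in\M$.
\begin{enumerate}
\item Suppose $X$ comes before $Y$ in $p$. If $Y$ is large, or if all models strictly
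between $X$ and $Y$ are small, then $X\in Y$.
\item For any large model $N$, the set $p\cap N$ is an initial segment of $p$, and is
a condition in $N$. If $N\in p$, it consists of the models before $N$.
\end{enumerate}
\end{fact}
\begin{proof}
For (1), descend from $Y$ to $X$. Each intermediate model which belongs to $Y$ is
included in $Y$, so its predecessor belongs to $Y$ too. For the same reason,
$p\cap N$ in (2) is an initial segment. In the situation of (C2) we have $N\in M$ by
(1), so $N\cap M$ comes before $N$ by Fact~\ref{meet}. Hence initial segments of
conditions are conditions. The last assertion follows from (1).
\end{proof}

\begin{lemma}[amalgamation]\label{amalg}
Suppose that $p,q\in\M$, $X\in p$ and $p\cap X\subseteq q\in X$. Then there is a
condition $r\supseteq p\cup q$, each member of which is an intersection of members
of $p\cup q$.
\end{lemma}
\begin{proof}
If $X$ is large, then $p\cup q$ consists of $q$ followed by the part of $p$ from $X$
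on. This satisfies (C1), and each instance of (C2) is an instance for $q$ or for
$p$. So $r=p\cup q$ works.

For small $X=M$, we use induction on the number of large models in $p\cup q$. Note
that if $p$ and $q$ belong to some model, then so does any $r$ as in the statement.

\medskip\noindent\textbf{Case 1:} some large $N\in p$ comes after $M$.

Then $M\in p\cap N$ and $q\in N$. The induction hypothesis for $p\cap N$, $q$ and $M$
gives a condition $r'\in N$ including $(p\cap N)\cup q$. By the first paragraph,
$r=p\cup r'$ works.

\medskip\noindent\textbf{Case 2:} $p$ ends with small models
$M=M_0\in M_1\in\dots\in M_k$.

Let $P$ be the last large model of $p$, if there is one. By Fact~\ref{basic}(1),
\begin{equation}\tag{$*$}\label{star}
\parbox{0.85\textwidth}{every model of $p$ before $M$ belongs to $p\cap M\subseteq q$,
except possibly for those before $P$, which belong to $P$.}
\end{equation}
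In particular, $P\in q$ if $P$ exists. So if $q$ has no large model, then $p\cup q$
is $q$ followed by $M_0,\dots,M_k$, and is a condition. Otherwise, let $N$ be the
last large model of $q$. Then $N\in M\subseteq M_i$ for all $i$. If $P$ exists, then
$P=N$ or $P\in N$. Put
\[
p'=(p\cap N)\cup\{N\cap M_i:i\leq k\}.
\]
By Fact~\ref{meet}, $p'$ is a set of models and $p'\in N$.

We check that $p'$ is a condition. If $P=N$, then $p'=p\cap N$ by (C2). Otherwise
$p\cap N$ is an initial segment of $p$ which omits $M$, and contains $P$ if $P$
exists. By \eqref{star}, its last member, if any, lies in $N\cap M_0$. Also
$N\cap M_i\in N\cap M_{i+1}$ for $i<k$. This gives (C1). The only new instances of
(C2) concern $P\cap(N\cap M_i)=P\cap M_i$, which is in $p\cap N$.

No $N\cap M_i$ is an element of $N\cap M$, since it includes $N\cap M$. Therefore
\[
N\cap M\in p'\qquad\text{and}\qquad p'\cap(N\cap M)\subseteq q\cap N\in N\cap M.
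\]
The large models of $p'\cup(q\cap N)$ are among those of $p\cup q$, and $N$ is not one
of them. So the induction hypothesis for $p'$, $q\cap N$ and $N\cap M$ gives a
condition $r'\in N$ including $p'\cup(q\cap N)$. Let $r$ consist of $r'$, followed by
the part of $q$ from $N$ on, followed by $M_0,\dots,M_k$. As $r'\in N$ and $q\in M$,
(C1) holds. Each model after $N$ is small, and its intersection with $N$ lies in
$q\cap N$ or in $p'$, so (C2) holds. Clearly $q\subseteq r$, and $p\subseteq r$ by
\eqref{star}. Finally, every member of $r$ is an intersection of members of $p\cup q$,
since this is true of the members of $p'$.
\end{proof}

Applying the lemma to $p=\{X\}$, we obtain the following.

\begin{corollary}\label{top}
If $X$ is a model and $q\in\M\cap X$, then some extension of $q$ has $X$ as a member.
\end{corollary}

\begin{proposition}\label{preserve}
$\M$ is proper, preserves $\aleph_2$, and has the $\omega_1$-approximation property.
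\end{proposition}
\begin{proof}
Let $\chi$ be a sufficiently large regular cardinal. Call $X^*\prec H_\chi$
\emph{suitable} if $H_\theta,\M\in X^*$ and $X=X^*\cap H_\theta$ is a model. Note that
then $\M\cap X^*=\M\cap X$.

Suppose $X\in p\in\M$. The set $p\cap X\in X^*$ is included in a condition, namely $p$.
By elementarity it is included in some $q\in\M\cap X^*$. By Lemma~\ref{amalg}, every
extension of $q$ in $X^*$ is compatible with $p$. The same reasoning applies to each
extension of $p$, so $p$ is strongly $(X^*,\M)$-generic. By Corollary~\ref{top}, $\M$
is strongly proper for every suitable $X^*$. Club many countable $X^*$ are suitable,
so $\M$ is proper.

Suppose $q$ forces that $\dot g$ maps $\omega_1$ into $\omega_2^V$. The large models
are stationary, so there is a suitable $X^*$ containing $q$ and $\dot g$ for which $X$
is large. As $\omega_1\subseteq X^*$, an $(X^*,\M)$-generic extension of $q$ forces the
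range of $\dot g$ into the bounded set $X\cap\omega_2^V$. Thus $\aleph_2$ is preserved.

Lastly, suppose $q$ forces that $\dot A\subseteq Z$ is a counterexample to the
approximation property. Take a countable suitable $X^*$ containing $q$, $\dot A$ and
$Z$. Choose $p\leq q$ which has $X$ as a member and decides the value of
$\dot A\cap X^*$. Take $q'\in\M\cap X^*$ including $p\cap X$, so that $q'\leq q$. Since
$q'$ forces $\dot A\notin V$, there are $z\in Z$ and $q_0,q_1\leq q'$ which decide
``$z\in\dot A$'' in opposite ways. By elementarity we may find these in $X^*$. Then
$q_0$ and $q_1$ are both compatible with $p$, although $p$ decides ``$z\in\dot A$''.
This is a contradiction.
\end{proof}

\section{The Specialising Function}\label{sec:function}

Let $T\in H_\theta$ be a tree of height $\omega_2$ with no cofinal branch. Every branch
of $T$ has size at most $\aleph_1$, so a branch which belongs to a large model is
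included in it. In particular, if $N$ is large and $T\in N$, then $T\cap N$ is downward
closed. For a branch $b$, the \emph{trace} $b\cap N$ is therefore an initial segment
of $b$.

\subsection{Traces of Branches on Models}

The next lemma is the only place where the guessing property is used.

\begin{lemma}\label{branch}
Let $N$ be a large model with $T\in N$, and let $b$ be a branch of $T$. Then $b\cap N$
is the union of countably many branches which belong to $N$.
\end{lemma}
\begin{proof}
Let $c=b\cap N$. If $c$ has a countable cofinal subset $S$, then
$c=\bigcup_{s\in S}\bar b_s$, and we are done. Otherwise, for each countable $a\in N$
there is $s\in c$ with $c\cap a=\bar b_s\cap a$, and this set is in $N$. Hence there is
$d\in N$ with $d\cap N=c$. By elementarity $d$ is a branch of $T$. So $d\subseteq N$, and
$c=d\in N$.
\end{proof}

The following is trivial if $N\in M$. Its point is that $M$ also contains the traces on
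the large models which do not belong to $M$.

\begin{lemma}\label{trace}
Suppose that $p\in\M$, that $M\in p$ is small and $N\in p$ is large, and that
$T\in M\cap N$. Then $b\cap N\in M$ for every branch $b\in M$ of $T$.
\end{lemma}
\begin{proof}
Fix $p$ and $N$, and use induction on the position of $M$ in $p$. If $M$ comes before
$N$, then $b\in M\subseteq N$, and so $b\cap N=b\in M$.

Otherwise, let $P$ be the last large model before $M$. Then $N\subseteq P$ and $P\in M$,
so $b\cap P\in M$. We may thus assume that there is a node $s\in(b\cap P)\setminus N$. By
Lemma~\ref{branch} for $P$ and the elementarity of $M$, there is a countable family
$\mathcal B\in M$ of branches with $\mathcal B\subseteq P$ and
$\bigcup\mathcal B=b\cap P$. Pick $d\in\mathcal B$ with $s\in d$. As $\mathcal B$ is
countable, $d\in P\cap M$.

Both $d$ and $b\cap N$ are initial segments of $b$, and only the first contains $s$. Hence
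$b\cap N=d\cap N$. By (C2), $P\cap M$ is a small model of $p$. It comes before $M$, and it
contains $T$ and $d$. The induction hypothesis gives $d\cap N\in P\cap M\subseteq M$.
\end{proof}

\subsection{Counting the Traces}

\begin{proposition}\label{special}
$\M$ forces that $T$ is special.
\end{proposition}
\begin{proof}
Let $G\subseteq\M$ be generic over $V$. For a condition $q$ and any $x\in H_\theta^V$, there
are models of both types containing $q$ and $x$. So by Corollary~\ref{top} and genericity,
$x$ belongs to a small model and to a large model in $\bigcup G$.

Let $\mathcal N$ be the set of large models $N\in\bigcup G$ with $T\in N$. Any two members
of $\bigcup G$ lie in a common condition, so $\mathcal N$ is well ordered by $\in$ and is
increasing under inclusion. For $t\in T$, let $N_t$ be the first model in $\mathcal N$ which
contains $t$, and let
\[
C_t=\{\bar b_t\cap N: N\in\mathcal N,\ t\notin N\}.
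\]
This is a set of initial segments of $\bar b_t$, so it is well ordered by inclusion. Let
$\rho(t)$ be its order type. If $M\in\bigcup G$ is a small model containing $T$ and $t$, then
$C_t\subseteq M$ by Lemma~\ref{trace}. Hence $\rho(t)<\omega_1$.

For each $N\in\mathcal N$, choose an injection $e_N:N\to\omega_1$. Define
$f:T\to\omega_1\times\omega_1$ by
\[
f(t)=\bigl(\rho(t),\,e_{N_t}(t)\bigr).
\]
Suppose $s<_T t$. If $N_s=N_t$, then $f(s)$ and $f(t)$ differ in the second coordinate.
Otherwise $N_s$ comes before $N_t$, because $s\in N_t$; thus $t\notin N_s$. Any
$N\in\mathcal N$ which omits $s$ also omits $t$, and satisfies
$\bar b_s\cap N=\bar b_t\cap N$. So $C_s\subseteq C_t$. Moreover, $\bar b_t\cap N_s$ is a
member of $C_t$ which contains $s$, and so it properly includes every member of $C_s$. It
follows that $\rho(s)<\rho(t)$. In both cases $f(s)\neq f(t)$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

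\begin{theorem}\label{main}
Assume $\GM$. For every large enough regular $\theta$, there is a forcing with finite
conditions which is proper, preserves $\aleph_2$, has the $\omega_1$-approximation property,
and specialises every tree in $H_\theta^V$ which, in $V$, has height $\omega_2$ and no
cofinal branch.
\end{theorem}
\begin{proof}
By $\GM$, every large enough regular $\theta$ is as in Convention~\ref{conv}. The
corresponding forcing $\M$ has the required properties by Propositions~\ref{preserve}
and~\ref{special}.
\end{proof}

Each tree belongs to $H_\theta$ for all large $\theta$. Together with Proposition~\ref{pfa},
this gives the theorem stated in the introduction.

\begin{corollary}[Mohammadpour \cite{Mo1}]
Under $\GM$, and in particular under $\PFA$, any tree of height $\omega_2$ with no cofinal
branch is specialised by a forcing with finite conditions which is proper, preserves
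$\aleph_2$ and has the $\omega_1$-approximation property.
\end{corollary}

\end{document}
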